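# Truthful Submodular Auctions with Polylogarithmic Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a truthful combinatorial auction for submodular bidders needs very little interaction to approximate the optimal welfare well. For $n$ bidders and $m$ items we give a truthful-in-expectation mechanism with approximation ratio $O(\log m/\log\log m)$. In expectation it uses $O(\log^4(nm)\log m)$ rounds of simultaneous messages and polynomially many bits. With logarithmically many copies of each item, the ratio is constant.

Dobzinski, Nisan and Oren asked what approximation can be achieved in few rounds once incentives are taken into account. To our knowledge, the best ratio previously known for truthful mechanisms with polylogarithmically many rounds was $\sqrt m$, up to logarithmic factors. Our mechanism rescales each bidder's allocation by a random factor. This forces a bidder's spending to reveal which items matter to her, and makes a simple price-adjustment process converge geometrically. The auctioneer then samples exactly from the limit of the process without ever reaching it.

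**Keywords.** algorithmic mechanism design, combinatorial auctions, round complexity, tâtonnement.

## 1 Introduction

We show that submodular bidders can be given exact incentives, together with a logarithmic approximation to the optimal welfare, after polylogarithmically many rounds of interaction. Our mechanism is truthful in expectation with no error term, and its approximation ratio is $O(\log m/\log\log m)$. In expectation it uses $O(\log^4(nm)\log m)$ rounds and polynomially many bits. The number of rounds does not depend on the magnitude of the values.

Dobzinski, Nisan and Oren [10] measure the interaction in a market by the number of rounds in which all bidders speak simultaneously. They obtain a polylogarithmic approximation in $\log m$ rounds when incentives are ignored, and ask what can be guaranteed when they are not. The known truthful mechanisms fall into two groups. Some use a single round and lose a factor of about $\sqrt m$. The others lose a logarithmic factor or less, but visit the bidders one at a time or solve a linear program exactly, and so use polynomially many rounds. Our mechanism combines a logarithmic ratio with polylogarithmic interaction.

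The most specific form of the question in [10] concerns XOS valuations and $O(\log n)$ rounds. We do not settle that form: our valuations are submodular, and our round bound is a higher power of the logarithm. As in [9, 10], we bound communication and not computation.

**Exact optimization in few rounds.** VCG payments require an exact optimum over a fixed range of lotteries. We choose the range so that this optimum can be approached quickly by adjusting item prices.

The difficulty is that an item can matter greatly to a bidder who spends almost nothing on it. Consider a crowd of bidders who all request one cheap item. When its price rises they move to a slightly worse substitute, then to another, and the auctioneer discovers the contested items one at a time. In our range, a bidder can always pay more to improve her chance of receiving an item, and all her chances are multiplied by a common random factor. We prove that her loss from giving up *any* set of items is then at most a polylogarithmic multiple of what she spends on that set. This inequality drives the convergence proof.

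**Exact incentives with finite messages.** The prices only approach their limit. The auctioneer therefore draws its coins privately and stops once the messages determine the outcome that the limit would give for those coins. Payments are handled in the same way: they are never computed, but are sampled with the right expectation. Since the coins stay private, no adaptive deviation inside the protocol is profitable.

**Related work.** Assadi [2] showed that a polylogarithmic approximation for subadditive bidders needs nearly logarithmically many rounds, even without incentives. A one-round truthful $O(\sqrt m)$-approximation is given in [11], and [22] improves the ratio to $O(\sqrt{m/\log m})$. With unrestricted interaction, sequential posted prices give ratios $O(\log m)$ [18] and $\mathrm{poly}(\log\log m)$ [3, 4]; see also the recent paper [23]. With polynomially many value queries, truthful-in-expectation mechanisms lose a factor $m^{\Omega(1)}$ [14].

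The closest work is that of Dobzinski, Fu and Kleinberg [9]. They obtain the ratio $O(\log m/\log\log m)$ for subadditive bidders by solving a configuration LP exactly. Our rounding is adapted from theirs, including the step that equalizes cancellation probabilities, which goes back to [1]. Optimizing over a fixed range of lotteries comes from [8, 19]. Replacing the exact solver by multiplicative weights was studied in [15], and yields approximate truthfulness. Refining a convex program only as far as the coins require is an idea of Dughmi, Roughgarden and Yan [13]. Random payments with a prescribed expectation appear in [1, 6].

Our price process is a tâtonnement, analyzed as a descent method as in [7]. Power regularizers are used in distributed fair packing [20]. The integral in Claim 4.3 is the Aumann–Shapley price [5], and our random rescaling is a discrete relative of the potentials in [16, 17]. The near-tie bound for exponential perturbations is of the kind used in [21].

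## 2 Preliminaries

**Bidders and valuations.** There are $n\ge2$ bidders and a set $M$ of $m\ge3$ items. Bidder $i$ has a private valuation $v_i:2^M\to\mathbb Z_{\ge0}$ that is monotone and submodular, with $v_i(\emptyset)=0$. Utilities are quasi-linear and bidders are risk-neutral. The maximum of $\sum_i v_i(S_i)$ over disjoint bundles is denoted $\mathrm{OPT}$.

**Protocols.** In each round all bidders write simultaneously on a public blackboard. The auctioneer then either continues, or stops and announces an allocation and payments. There are public coins, which everyone sees at the start, and private coins, which only the auctioneer sees. Computation is unrestricted.

**Game-theoretic properties.** A mechanism prescribes a strategy for each valuation. It is *truthful in expectation* if the following holds for every valuation profile and every value of the public coins. When the other bidders follow their prescribed strategies, no adaptive strategy gives a bidder more expected utility than her prescribed one. The expectation is over the private coins. This is the usual ex-post equilibrium notion for interactive auctions; see [12] for its relation to dominant strategies. The mechanism is *individually rational* if the prescribed strategies give every bidder non-negative expected utility.

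**The multilinear extension.** For $y\in[0,1]^M$, let $F_v(y)$ be the expected value of a set that contains each item $j$ independently with probability $y_j$. We use two standard consequences of monotonicity and submodularity. First, $\partial_jF_v$ is non-negative and non-increasing in every coordinate. Second, $F_v(c\mathbf 1_S)\ge c\,v(S)$ for $c\in[0,1]$.

**Parameters.** Throughout,
$$N=\max\{n,m^2,64\},\qquad \gamma=\frac1{\ln N}\le\frac14,$$
$$\kappa=\lceil\log_2 2m\rceil,\qquad K=\lceil5\log_2N\rceil+1,\qquad A=18\kappa K.$$
Let $L$ be the least positive integer with $6^L/L!\le1/(2m)$. Then $L=O(\log m/\log\log m)$.

## 3 The allocation rule for bounded valuations

In this section and the next, valuations are real-valued and $v_i(M)\le1$. We remove this assumption in Section 5.

**Requests.** A *request* is a vector $\theta\in\Theta=\{0,\dots,K\}^M$. It asks for item $j$ if $\theta_j>0$. In that case the *size* and the *chance* of item $j$ are
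$$x_j(\theta)=2^{\theta_j-1},\qquad y_j(\theta)=\frac{K+\theta_j}{2KL}\in\Big[\frac1{2L},\frac1L\Big].$$
Otherwise both are zero.

Let $\lambda$ equal $1$ with probability $1/2$, and $2^{-k}$ with probability $1/(2\kappa)$ for each $k=1,\dots,\kappa$. A request $\theta$ is *served* as follows. With probability $1/2$ the bidder receives nothing. Otherwise we draw $\lambda$, and she receives each item $j$ independently with probability $\lambda y_j(\theta)$. Her expected value is
$$a_i(\theta)=\tfrac12G_i(y(\theta))\le\tfrac12,\qquad\text{where } G_i(y)=\mathbb E_\lambda\,F_{v_i}(\lambda y).$$
The function $G_i$ is multilinear. A *lottery* is a distribution $z$ over $\Theta$. We extend $a_i$ and $x_j$ to lotteries by taking expectations.

**The convex program.** The public coins are independent exponential variables $\tilde\xi_\theta$ of mean $1$, one for each request. Put
$$\Xi=2\ln|\Theta|,\qquad \xi_\theta=\min\{\tilde\xi_\theta,\Xi\},\qquad \tau=\frac{N^{-3}}{\Xi+1},$$
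and define
$$h(z)=\tau\sum_\theta z_\theta\xi_\theta-\frac\tau2\|z\|_2^2,\qquad f_i(z)=a_i(z)+h(z).$$
The values of $h$ lie in an interval of length at most $N^{-3}$ that contains $0$. The purpose of $h$ is to make optimal lotteries unique, stable and sparse.

For a profile $\mathbf z=(z_1,\dots,z_n)$, define the *load* of item $j$ and the objective by
$$\ell_j(\mathbf z)=\sum_i x_j(z_i)^{1+\gamma},\qquad \Phi_v(\mathbf z)=\sum_i f_i(z_i)-\sum_j C(\ell_j(\mathbf z)),$$
where $C(s)=\gamma N^{s-1}$. The objective is $\tau$-strongly concave. Let $\mathbf z^*$ be its maximizer and $\Phi^*=\Phi^*(v)$ its maximum.

**Prices and demand.** A vector $s\in\mathbb R^M$ of *target loads* defines prices $q_j=C'(s_j)=N^{s_j-1}$. The *demand* $z_i(s)$ of bidder $i$ is the unique maximizer in
$$u_i(s)=\max_z\Big[f_i(z)-\sum_jq_j\,x_j(z)^{1+\gamma}\Big].$$
Her *spending* on item $j$ is $b_{ij}=q_j\,x_j(z_i(s))^{1+\gamma}$.

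Replacing $C$ by its tangent at $s_j$ gives an upper bound on the objective:
$$\mathcal L(\mathbf z,s)=\sum_if_i(z_i)-\sum_j\big[C(s_j)+q_j(\ell_j(\mathbf z)-s_j)\big]\ \ge\ \Phi_v(\mathbf z).$$
Its maximum over $\mathbf z$ is
$$D(s)=\sum_iu_i(s)+\sum_j\sigma(q_j),\qquad\text{where }\sigma(q_j)=q_js_j-C(s_j)=q_j(s_j-\gamma).$$
The function $\sigma$ is the convex conjugate of $C$, and $\sigma'(q_j)=s_j$.

**Lemma 3.1.** *Let $s^*_j=\ell_j(\mathbf z^*)$. For every $s$:*

*(a) $\sum_jb_{ij}\le1$ for each bidder $i$.*

*(b) $z_i(s^*)=z_i^*$ for each $i$, $D(s^*)=\Phi^*$, and $s^*\in[0,2]^M$.*

*(c) $D(s)-\Phi^*\ge\frac\tau2\sum_i\|z_i(s)-z_i^*\|_2^2$.*

*Proof.* Comparing the demand with the empty request gives $\sum_jb_{ij}\le\frac12+N^{-3}$, which proves (a).

The concave functions $\Phi_v$ and $\mathcal L(\cdot,s^*)$ have the same value and gradient at $\mathbf z^*$, so $\mathbf z^*$ maximizes both. Part (a) then gives $N^{s_j^*-1}s_j^*\le n\le N$, so $s_j^*\le2$. This proves (b).

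For (c), note that $\mathcal L(\cdot,s)$ is $\tau$-strongly concave, is maximized by the demands, and is at least $\Phi^*$ at $\mathbf z^*$. ∎

**Rounding and payments.** Let $(0,v_{-i})$ be the profile in which $v_i$ is replaced by the zero valuation. Define
$$U_i=\Phi^*(v)-\Phi^*(0,v_{-i}),\qquad \pi_i=a_i(z_i^*)-U_i.$$

> **Mechanism 1: BASE.**
> 1. Draw $\theta_i\sim z_i^*$ independently for each bidder.
> 2. Call bidder $i$ *clear* if each item she asks for is asked for by fewer than $L$ other bidders. Let $\beta_i(\theta)$ be the probability that she is clear given $\theta_i=\theta$.
> 3. Keep each clear bidder with probability $1/(2\beta_i(\theta_i))$, and draw an independent copy $\lambda_i$ of $\lambda$ for her.
> 4. Independently for each item $j$, choose at most one recipient, so that each kept bidder $i$ is chosen with probability $\lambda_iy_j(\theta_i)$.
> 5. Charge bidder $i$ the amount $1$ with probability $\pi_i$, and $0$ otherwise.

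**Theorem 3.2.** *For every value of the public coins, BASE is well defined and has the following properties.*

*(a) [Structure] Always $\beta_i\ge1/2$. Each bidder $i$ is served a request drawn from $z_i^*$.*

*(b) [Incentives] Reporting $v_i$ maximizes the expected utility of bidder $i$ among all reports bounded by $1$. This utility is $U_i\ge0$, and $\pi_i\in[0,1/2]$.*

*(c) [Performance] The expected welfare is at least $\mathrm{OPT}/(16L)-1/2$.*

*Proof.* (a) By Hölder's inequality and Lemma 3.1(b),
$$\sum_i x_j(z_i^*)\le n^{\gamma/(1+\gamma)}\,2^{1/(1+\gamma)}\le2e<6.$$
Bidder $i$ asks for $j$ with probability at most $x_j(z_i^*)$. Hence $L$ or more other bidders ask for $j$ with probability at most $6^L/L!\le1/(2m)$. A union bound over items gives $\beta_i\ge1/2$.

At most $L$ kept bidders ask for any item, and each chance is at most $1/L$, so Step 4 is feasible. Given $\theta_i$, bidder $i$ is kept with probability exactly $1/2$. Given Steps 1–3, she receives items independently with the required probabilities.

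(b) Suppose a report leads to the profile $\mathbf z'$. By (a), her expected utility is $\Phi_v(\mathbf z')-\Phi^*(0,v_{-i})$. This is at most $U_i$, with equality for the true report. We have $U_i\ge0$ because $a_i\ge0$. Finally,
$$\pi_i=\Phi^*(0,v_{-i})-\Phi_{(0,v_{-i})}(\mathbf z^*)\ge0,\qquad \pi_i\le a_i(z_i^*)\le\tfrac12.$$

(c) Let $(O_i)$ be an optimal allocation. Let $z_i^\circ$ be the request $\mathbf 1_{O_i}$ with probability $1/2$, and the empty request otherwise. All loads are at most $1/2$, so $\sum_jC(\ell_j(\mathbf z^\circ))\le m\gamma N^{-1/2}\le1/4$. Since $\lambda=1$ with probability $1/2$,
$$a_i(z_i^\circ)\ge\tfrac18F_{v_i}\big(\tfrac1{2L}\mathbf 1_{O_i}\big)\ge\frac{v_i(O_i)}{16L}.$$
Now $\Phi_v(\mathbf z^*)\ge\Phi_v(\mathbf z^\circ)$ gives $\sum_ia_i(z_i^*)\ge\mathrm{OPT}/(16L)-nN^{-3}-1/4$. ∎

## 4 Approaching the optimum in few rounds

We now describe the price process. Let
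$$\rho=\frac{\gamma^2}{80A},\qquad \Gamma_t=2N(1-\rho)^t,\qquad \varphi(d)=\frac d{4+|d|}.$$
Let $\omega_t$ be the largest power of two that is at most $\rho\Gamma_t/N^5$. Note that $1/\rho=O(\log^3N\log m)$.

> **Algorithm 2: the price process.** Start with $s^0=0$. In round $t=0,1,\dots$:
> 1. Each bidder $i$ finds $z=z_i(s^t)$ and writes down its support. She also writes the following numbers, each rounded down to a multiple of $\omega_t$: the weights $z_\theta$ on the support, $x_j(z)^{1+\gamma}$ for every item, $a_i(z)$, and $u_i(s^t)$.
> 2. Let $\hat\ell_j$ be the sum of the posted values of $x_j(z)^{1+\gamma}$. Set $s_j^{t+1}=s_j^t+\frac{\gamma^2}2\,\varphi(\hat\ell_j-s_j^t)$.

The blackboard determines the prices, so they need not be announced. The first lemma below is the main technical lemma of the paper. The second bounds the length of the messages.

**Lemma 4.1.** *For every value of the public coins and every $t$, we have $s^t\in[0,3]^M$ and $0\le D(s^t)-\Phi^*\le\Gamma_t$.*

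**Lemma 4.2.** *Fix a valuation bounded by $1$. Let $R$ be the largest support size of its demand over all $s\in[0,3]^M$. Then $\mathbb E[R]=O(m\log N)$, where the expectation is over the public coins.*

**Optimality conditions.** Both proofs use the following facts. Fix $s\in[0,3]^M$, so that $1/N\le q_j\le N^2$. Fix a bidder $i$ and write $z=z_i(s)$. By Lemma 3.1(a), $x_j(z)^{1+\gamma}\le N$, and hence $x_j(z)\le N$.

Define her marginal prices and the score of a request by
$$g_j=(1+\gamma)\,q_j\,x_j(z)^\gamma,\qquad w(\theta)=a_i(\theta)-\sum_jg_jx_j(\theta).$$
Then $0\le g_j\le4N^2$ and $g_jx_j(z)=(1+\gamma)b_{ij}$. Linearizing the spending at $z$ does not change the gradient at $z$, so
$$z\ \text{ maximizes }\ f_i(z')-\sum_jg_jx_j(z')\ \text{ over all lotteries } z'.\tag{1}$$
The first-order conditions for (1) show that, for $\theta$ in the support of $z$ and any $\theta'$,
$$w(\theta)+\tau\xi_\theta\ \ge\ w(\theta')+\tau\xi_{\theta'}-\tau.\tag{2}$$
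In particular, $w(\theta')-w(\theta)\le\tau(\Xi+1)=N^{-3}$.

### 4.1 Proof of the main technical lemma (Lemma 4.1)

For $J\subseteq M$, a superscript $J$ means that the coordinates in $J$ are set to zero. Thus $z^J$ is the distribution of $\theta^J$ for $\theta\sim z$.

Submodularity makes the loss from deleting a set *at least* the sum of the marginal values of its items. The first claim shows that random rescaling reverses this inequality, up to a logarithmic factor.

**Claim 4.3.** *For all $y\in[0,1]^M$ and $J\subseteq M$,*
$$G_i(y)-G_i(y^J)\le6\kappa\sum_{j\in J}y_j\,\partial_jG_i(y).$$

*Proof.* Write $F=F_{v_i}$ and $\psi_j(t)=(\partial_jF)(ty)$. The function $\psi_j$ is non-negative and non-increasing. Fix $\mu\in(0,1]$. The path $t\mapsto\mu y^J+t(y-y^J)$, for $t\in[0,\mu]$, joins $\mu y^J$ to $\mu y$ and dominates $ty$ in every coordinate. Therefore
$$F(\mu y)-F(\mu y^J)\le\sum_{j\in J}y_j\int_0^1\psi_j(t)\,dt.$$
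At $t=2^{-\kappa}$ the random set is empty with probability at least $1/2$, so $\psi_j(0)\le2\psi_j(2^{-\kappa})$. Splitting the integral at powers of two gives
$$\int_0^1\psi_j(t)\,dt\le\sum_{k=1}^\kappa2^{-k}\psi_j(2^{-k})+2^{-\kappa}\psi_j(0)\le3\sum_{k=1}^\kappa2^{-k}\psi_j(2^{-k}).$$
The last expression is at most $6\kappa\,\mathbb E[\lambda\psi_j(\lambda)]=6\kappa\,\partial_jG_i(y)$. Averaging over $\mu$, distributed as $\lambda$, proves the claim. ∎

Next we relate marginal values to spending.

**Claim 4.4.** *Let $s\in[0,3]^M$ and $z=z_i(s)$. For every $J\subseteq M$,*
$$f_i(z)-f_i(z^J)\le A\sum_{j\in J}\big(b_{ij}+N^{-3}\big).$$

*Proof.* Assume $J\ne\emptyset$. Take $\theta$ in the support of $z$, and let $y=y(\theta)$.

Suppose $1\le\theta_j<K$. Raising $\theta_j$ by one increases $a_i$ by $\partial_jG_i(y)/(4KL)$, and increases $x_j$ by $x_j(\theta)$. By (2) and $y_j\le1/L$,
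$$y_j\,\partial_jG_i(y)\le4K\big(g_jx_j(\theta)+N^{-3}\big).$$
If $\theta_j=0$, the left side is zero. If $\theta_j=K$, it is at most $1$. In that case $x_j(\theta)\ge N^4$, so by Markov's inequality the case has probability at most $x_j(z)/N^4\le N^{-3}$. Taking expectations,
$$\mathbb E_{\theta\sim z}\big[y_j\,\partial_jG_i(y)\big]\le5Kb_{ij}+(4K+1)N^{-3}.$$
By Claim 4.3,
$$a_i(z)-a_i(z^J)\le\sum_{j\in J}\big(15\kappa Kb_{ij}+3\kappa(4K+1)N^{-3}\big).$$
The function $h$ changes by at most $N^{-3}$. Since $3\kappa(4K+1)+1\le A$, the claim follows. ∎

For $s\in[0,3]^M$, let $\ell_j$ be the load of the demands at $s$, so that $\sum_ib_{ij}=q_j\ell_j$. Let $d_j=\ell_j-s_j\ge-3$ be the excess load, and put
$$Q(s)=\sum_jQ_j,\qquad Q_j=\frac{q_jd_j^2}{4+|d_j|}.$$
We show that $Q$ bounds the remaining gap from above, and the progress of one round from below.

**Claim 4.5.** *For $s\in[0,3]^M$, we have $D(s)-\Phi^*\le(10A/\gamma)\,Q(s)$.*

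*Proof.* Let $q^*$ be the prices at $s^*$, and let
$$J=\{j:\ d_j>\gamma\ \text{ and }\ q_j^*>(1+A)q_j\}.$$
At prices $q^*$, bidder $i$ could choose the lottery $z_i(s)^J$. By Claim 4.4,
$$u_i(s)-u_i(s^*)\le A\sum_{j\in J}(b_{ij}+N^{-3})+\sum_{j\notin J}(q_j^*-q_j)\,x_j(z_i(s))^{1+\gamma}.$$
Sum over bidders and use $nN^{-3}\le\gamma q_j$. Since $D(s^*)=\Phi^*$, we get $D(s)-\Phi^*\le\sum_jc_j$, where
$$c_j=\sigma(q_j)-\sigma(q_j^*)+\begin{cases}Aq_j(\ell_j+\gamma),&j\in J,\\ (q_j^*-q_j)\ell_j,&j\notin J.\end{cases}$$

**Case 1: $d_j\le\gamma$.** Here $j\notin J$. Conjugacy gives $q_j^*\ell_j-\sigma(q_j^*)\le C(\ell_j)$, and so
$$c_j\le C(\ell_j)-C(s_j)-q_jd_j=\gamma q_j\big(e^{d_j/\gamma}-1-d_j/\gamma\big)\le\frac{q_jd_j^2}\gamma\le\frac{7Q_j}\gamma.$$
We used $e^r-1-r\le r^2$ for $r\le1$, and $|d_j|\le3$.

**Case 2: $d_j>\gamma$.** Convexity gives $\sigma(q_j^*)-\sigma(q_j)\ge s_j(q_j^*-q_j)$. If $j\notin J$, then
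$$c_j\le(q_j^*-q_j)d_j\le Aq_jd_j.$$
If $j\in J$, then
$$c_j\le Aq_j(\ell_j+\gamma)-As_jq_j\le2Aq_jd_j.$$
In both cases it remains to note that $q_jd_j=Q_j(4+d_j)/d_j\le5Q_j/\gamma$. ∎

**Claim 4.6.** *If $s^t\in[0,3]^M$, then $s^{t+1}\in[0,3]^M$ and*
$$D(s^{t+1})\le D(s^t)-\tfrac\gamma4\,Q(s^t)+\rho\Gamma_t.$$

*Proof.* Write $s=s^t$. A downward step has length at most $s_j-\hat\ell_j\le s_j$, so $s_j^{t+1}\ge0$. If $s_j\ge2$, then $\hat\ell_j\le\ell_j\le n/q_j\le1$ and the step is downward. Every step has length less than $1$, so $s_j^{t+1}\le3$.

The new prices are $q_je^{\delta_j}$, where $\delta_j=\frac\gamma2\varphi(\hat\ell_j-s_j)$. Note that $|\delta_j|\le\gamma/2$. By (1), every lottery $z'$ satisfies
$$f_i(z')\le u_i(s)-\gamma\sum_jb_{ij}+\sum_jg_jx_j(z').$$
A one-variable maximization gives
$$\max_{x\ge0}\big[g_jx-q_je^{\delta_j}x^{1+\gamma}\big]=\gamma\,b_{ij}\,e^{-\delta_j/\gamma}.$$
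Combining the two,
$$u_i(s^{t+1})-u_i(s)\le\gamma\sum_jb_{ij}\big(e^{-\delta_j/\gamma}-1\big)\le\sum_jb_{ij}\Big(-\delta_j+\frac{\delta_j^2}\gamma\Big).$$
The term $\sigma(q_j)$ changes by
$$q_j\big[s_j(e^{\delta_j}-1)+\gamma(\delta_je^{\delta_j}-e^{\delta_j}+1)\big]\le q_j\big[s_j\delta_j+(s_j+\gamma)\delta_j^2\big].$$
Since $\ell_j\le3+|d_j|$ and $s_j+\gamma\le4\le1/\gamma$, adding these bounds gives
$$D(s^{t+1})-D(s)\le\sum_jq_j\Big[-d_j\delta_j+\frac{4+|d_j|}\gamma\,\delta_j^2\Big].$$
Completing the square, the right side equals
$$-\frac\gamma4Q(s)+\sum_j\frac{q_j(4+|d_j|)}\gamma\Big(\delta_j-\frac\gamma2\varphi(d_j)\Big)^2.$$
The function $\varphi$ is $\frac14$-Lipschitz and $|\hat\ell_j-\ell_j|\le n\omega_t$, so $|\delta_j-\frac\gamma2\varphi(d_j)|\le\gamma N\omega_t/8$. Also $q_j(4+|d_j|)\le7q_j+q_j\ell_j\le8N^2$. The last sum is therefore at most $N^5\omega_t^2\le\rho\Gamma_t$. ∎

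*Proof of Lemma 4.1.* The lower bound is Lemma 3.1(c). Initially $D(0)\le n$, and the empty requests show that $\Phi^*\ge-1$. So the initial gap is at most $\Gamma_0$. By Claims 4.5 and 4.6 and induction,
$$D(s^{t+1})-\Phi^*\le(1-2\rho)\big(D(s^t)-\Phi^*\big)+\rho\Gamma_t\le\Gamma_{t+1}.\qquad∎$$

### 4.2 Demands are sparse: proof of Lemma 4.2

Cover $[0,4N^2]^M$ by a grid of spacing $\tau/(m2^K)$. The grid has $Y=N^{O(m)}$ points and does not depend on the coins. Rounding $g$ to the grid changes each score by at most $\tau/2$; call the new scores $\hat w$. By (2), every request in the support of a demand is within $2$ of the maximum of $\hat w(\theta)/\tau+\xi_\theta$.

Fix a grid point, and for the moment use $\tilde\xi$ in place of $\xi$. We claim that more than $r$ requests are within $2$ of the maximum with probability at most $(1-e^{-2})^r$.

We may assume $r<|\Theta|$. Condition on which $r$ requests have the largest values, and on the values of all the others. Let $c$ be the largest of those other values. The top $r$ values are now independent, each conditioned to exceed $c$. By memorylessness, each exceeds $c+2$ with probability at least $e^{-2}$. If any of them does, at most $r$ requests are within $2$ of the maximum. This proves the claim.

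The largest count over the grid thus has expectation at most
$$\sum_{r\ge0}\min\{1,\,Y(1-e^{-2})^r\}=O(m\log N).$$
Finally, $\xi\ne\tilde\xi$ with probability at most $|\Theta|e^{-\Xi}=1/|\Theta|$. Since $R\le|\Theta|$, this event adds at most $1$ to the expectation. ∎

## 5 The mechanism

Two issues remain: the valuations are unbounded, and the price process never reaches its limit. We first define the outcome as a function of the valuations, and then give the protocol that produces it.

**Removing the bound on the values.** Let $\mathrm{BASE}_H$ be BASE applied to the valuations $v_i/H$, with payments multiplied by $H$. Put
$$V_i=v_i(M),\qquad W_i=\max\{1,\ \max_{k\ne i}V_k\}.$$
The *leader* is the first bidder with the largest $V_i$.

The *offer* to bidder $i$ is defined as follows. Draw a price $P_i$ uniformly from $[W_i,2W_i]$. She receives all of $M$ at price $P_i$ if $V_i>4W_i$, or if $V_i-P_i$ exceeds her expected utility in $\mathrm{BASE}_{4W_i}$. Otherwise she receives her bundle and payment from $\mathrm{BASE}_{4W_i}$.

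All non-leaders have the same $W_i$, and they never receive $M$ at price $P_i$, because $V_i\le W_i$. A single execution of BASE therefore fulfils all of their offers.

> **Mechanism 3.** Choose one of three branches uniformly at random.
> 1. Sell $M$ in a second-price auction.
> 2. Fulfil the offers of all non-leaders. The leader receives and pays nothing.
> 3. Fulfil the offer of the leader. The others receive and pay nothing.

**The protocol.** The auctioneer privately draws all coins of Mechanism 3 in advance. Each $\theta_i$ is chosen by comparing a uniform variable with the cumulative sums of $z_i^*$, in a fixed order on $\Theta$. Each biased coin is tossed by comparing a uniform variable with its bias. Given all coins, the outcome is a function of the valuation profile.

In the first round every bidder writes $V_i$. This determines at most two scales $H=4W_i$ with $H\ge\max_kV_k$. For each such scale we run $n+1$ copies of Algorithm 2 in parallel, one for $v/H$ and one for each $(0,v_{-i})/H$. The auctioneer simulates the zero valuation itself.

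Call a valuation *consistent* for bidder $i$ if it prescribes all the messages she has written so far. If a message would leave her with no consistent valuation, the auctioneer replaces it by the message that the first consistent valuation, in a fixed order, prescribes. The auctioneer stops as soon as all profiles of consistent valuations give the same outcome for its coins, and announces that outcome.

**Theorem 5.1.** *For monotone submodular bidders, the protocol stops with probability one and produces the outcome of Mechanism 3. It has the following properties.*

*(a) [Incentives] It is truthful in expectation and individually rational, and payments are never negative.*

*(b) [Performance] The expected welfare is at least $\mathrm{OPT}/(120L)$, where $L=O(\log m/\log\log m)$.*

*(c) [Interaction] For every valuation profile, the expected number of rounds is $O(\log^4(nm)\log m)$.*

*(d) [Communication] Apart from the $n$ numbers $V_i$, the expected number of bits is polynomial in $n$ and $m$.*

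*Proof.* The true profile is always consistent, so any announced outcome is that of Mechanism 3. We begin with termination.

**Interaction.** Fix the public coins. Let $R$ be the sum of the support bounds of Lemma 4.2 over the at most $2n+1$ scaled valuations that occur, including zero. Then $R\le(2n+1)|\Theta|$ always, and $\mathbb E[R]\le\mathrm{poly}(N)$.

Consider round $t$ of one copy of the price process. Every consistent profile has the same prices and the same supports as those on the blackboard. For each such profile, Lemmas 3.1(c) and 4.1 give
$$\|z_i(s^t)-z_i^*\|_2\le\sqrt{2\Gamma_t/\tau}.$$
The positive part of $z_i(s^t)-z_i^*$ has at most $R$ non-zero coordinates, and both vectors sum to $1$. Hence
$$\|z_i(s^t)-z_i^*\|_1\le2\sqrt{2R\,\Gamma_t/\tau}.$$
The posted weights $\hat z_i$ are within $R\omega_t$ of $z_i(s^t)$ in $\ell_1$-distance. The posted value of $a_i$ therefore approximates $a_i(z_i^*)$. Moreover, the blackboard determines $D(s^t)$ to within $n\omega_t$, and $D(s^t)$ is within $\Gamma_t$ of $\Phi^*$.

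It follows that there is a number $\Delta\le R\cdot\mathrm{poly}(N)\cdot(1-\rho)^{t/2}$ such that, at each scale and for all consistent profiles:

- $\|z_i^*-\hat z_i\|_1\le\Delta$;
- the normalized quantities $U_i$ and $\pi_i$ are within $\Delta$ of numbers determined by the blackboard.

Consistent profiles can now disagree on the outcome only in the following ways.

- They disagree on some $\theta_i$. Its uniform variable must be within $\Delta$ of one of the at most $R+1$ cumulative sums of $\hat z_i$. This has probability at most $2(R+1)\Delta$.
- They agree on all requests, but disagree on keeping some bidder $i$. The value $\beta_i(\theta_i)$ varies by at most $2n\Delta$, and is at least $1/2$. So this has probability at most $4n\Delta$.
- They disagree on the payment coin of some bidder. This has probability at most $2\Delta$.
- They disagree on whether the leader receives $M$. Her expected utility in $\mathrm{BASE}_{4W_i}$ varies by at most $8W_i\Delta$, so this has probability at most $8\Delta$.

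By a union bound, the protocol continues past round $t$ with probability at most $R^2\,\mathrm{poly}(N)\,(1-\rho)^{t/2}$. It therefore stops with probability one. Given the public coins, the number $T$ of rounds satisfies
$$\mathbb E[T]=O\big(\rho^{-1}\log(NR)\big),\qquad \mathbb E[T^2]=O\big(\rho^{-2}\log^2(NR)\big).$$
By Jensen's inequality, $\mathbb E[\log R]=O(\log N)$. This proves (c).

**Communication.** Every posted number has absolute value at most $N$, and $\log(1/\omega_t)=O(\log N+t)$. So round $t$ uses at most $R(t+1)\,\mathrm{poly}(N)$ bits. Since $\log R\le\mathrm{poly}(N)$ always, the expected total given the public coins is at most $R\,\mathrm{poly}(N)$. Averaging over the public coins proves (d).

**Incentives.** Fix the public coins and the other valuations. We first show that no false report helps bidder $i$ in Mechanism 3.

Branch 1 is truthful. Whatever she reports, she receives her offer in exactly one of Branches 2 and 3, and neither $W_i$ nor $P_i$ depends on her report. Fix $P_i$. Any report gives her either $M$ at price $P_i$, or her outcome in $\mathrm{BASE}_{4W_i}$ for some report bounded by $4W_i$.

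If $V_i\le4W_i$, then by Theorem 3.2(b) the true report selects the best of these options. If $V_i>4W_i$, every option from BASE leaves her empty-handed with probability at least $1/2$. Its expected utility is then at most
$$V_i/2<V_i-2W_i\le V_i-P_i,$$
and again the true report is best. In both cases her expected utility is non-negative. All payments are non-negative by construction.

Now consider an arbitrary strategy in the protocol. We may assume it is deterministic. The messages of the other bidders depend only on their valuations and the blackboard. Her strategy thus defines one infinite transcript, and the private coins affect only where that transcript is cut off.

After the first round she has finitely many consistent valuations, since values are integers. This set can only shrink and never becomes empty. So some valuation $v_i'$ is consistent with the whole transcript. For almost every value of the private coins, her strategy gives the outcome of Mechanism 3 on $(v_i',v_{-i})$. We have shown that this is not profitable, which proves (a).

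**Performance.** Let $V=\max_iV_i$ and $X=\mathrm{OPT}/(16L)$. We may assume $V\ge1$. Branch 1 has welfare $V$. By Theorem 3.2(c), $\mathrm{BASE}_{4V}$ has expected welfare at least $X-2V$, of which the leader accounts for at most $V/2$. The expected welfare of Mechanism 3 is therefore at least
$$\tfrac13\Big(V+\max\{0,\ X-\tfrac52V\}\Big)\ \ge\ \tfrac2{15}X=\frac{\mathrm{OPT}}{120L}.$$
This proves (b). ∎

### 5.1 Several copies of each item

Suppose now that each item may be given to as many as $B$ bidders, one copy each.

**Theorem 5.2.** *If $B\ge\log_2 2m$, then Theorem 5.1 holds with a constant approximation ratio.*

*Proof.* If $B\ge n$, give every bidder every item. Otherwise we make four changes.

1. Set $L=33$.
2. Set $x_j(\theta)=2^{\theta_j-1}/B$ for $\theta_j>0$.
3. Call a bidder clear if each item she asks for is asked for by fewer than $LB$ other bidders.
4. In Step 4 of BASE, choose up to $B$ recipients for each item.

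We check Theorem 3.2. The expected number of bidders who ask for $j$ is at most $B\sum_ix_j(z_i^*)\le6B$. So $LB$ or more other bidders ask for it with probability at most
$$\frac{(6B)^{LB}}{(LB)!}\le\Big(\frac{6e}L\Big)^{LB}\le2^{-B}\le\frac1{2m}.$$
In Step 4 the probabilities for each item sum to at most $B$. Lay them out as consecutive intervals in $[0,B]$, and select the intervals hit by a uniformly shifted copy of the integers. This picks at most $B$ recipients with the required probabilities. The comparison profile $\mathbf z^\circ$ still has loads at most $B(2B)^{-(1+\gamma)}\le1/2$.

Section 4 uses only three facts about the sizes: they double with each level, they are at most $2^{K-1}$, and they are at least $N^4$ at level $K$. All three still hold, because $B\le N$. The proof of Theorem 5.1 is unchanged. ∎

**Discussion.** The convergence proof uses submodularity only through Claim 4.3, and we know of no substitute for that claim for XOS valuations. Our round bound also holds in expectation, with a geometric tail, and not in the worst case. This leaves the following question.

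**Open Problem:** *Is there an exactly truthful mechanism for submodular bidders with polynomial communication and a polylogarithmic approximation ratio that always stops within $O(\log nm)$ rounds?*
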